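\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\Proof{{\sl Proof.}\ }

\title[Non-linearizability of an Action of $S_3$]{A Short Proof of the Non-linearizability of an Action of $S_3$ on Free Metabelian Lie and Associative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Naurazbekova and U. Umirbaev found a non-linearizable action of $S_3$ on the free metabelian Lie algebra of rank $4$ over $\mathbb{C}$. We prove their theorem by evaluating a single homomorphism onto the wreath product of two one-dimensional Lie algebras. The proof is valid over every field containing a primitive cube root of unity. We also give a self-contained proof of their theorem on free metabelian associative algebras.
\end{abstract}

\maketitle

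\tableofcontents

\section{Introduction}

By the classical results of H. Jung \cite{Jung} and W. van der Kulk \cite{Kulk}, the automorphism group of the affine plane is an amalgamated product of its affine and triangular subgroups. In 1979, T. Kambayashi \cite{Kam} deduced that in characteristic zero a reductive group acts on the plane linearly in suitable coordinates. In 1989, G.W. Schwarz \cite{Schwarz} showed that this fails in higher dimensions. In 2002, G. Freudenburg and L. Moser-Jauslin \cite{FM} showed that it fails already for the group $S_3$ acting on $\mathbb{C}^4$.

In 2026, A. Naurazbekova and U. Umirbaev \cite{NU} transferred the last example to the free metabelian Lie algebra $M$ of rank $4$ over $\mathbb{C}$ and proved that the resulting action is not linearizable. They study the invariants of degree one in two of the generators, compute the ideals of $M$ attached to the generators $\sigma,\tau$ of $S_3$, and linearize the involution $\tau$ on a quotient of rank $3$. They then analyze free generators of a quotient of rank $2$ by means of Fox derivatives and lift the result back to $M$. They also construct an action on the free metabelian associative algebra of rank $4$, whose non-linearizability they derive from the theorem of \cite{FM}.

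In this paper, we give a direct proof for the same action on $M$. We write down a $\tau$-invariant homomorphism of $M$ onto the Lie algebra $Ke\oplus K[t]$, where $e$ acts as multiplication by $t$. A linearization would make this algebra generated by two elements, one of which is a polynomial $p=1+t+\ldots$. The quotient by the ideal $pK[t]$ would then be a Lie algebra of dimension at least $2$ with one generator, which is impossible. No Fox derivatives, Jacobian criterion, or description of invariants and ideals are needed, and no result is quoted in the proofs.

The actions considered below are those of \cite{FM,NU}. Two ideas are taken from \cite[Section 5]{NU} and go back to \cite{FM}: to pass to a quotient on which $\tau$ is trivial, and to use the absence of linear terms in $\sigma$-invariant polynomials in $a,b$. The algebra $Ke\oplus K[t]$ is the simplest of the wreath products of A.L. Shmel'kin \cite{Shm}. The new point is that, with this algebra as the target, the rest of the argument reduces to a dimension count. Our proof in the associative case is a condensed form of the method of \cite{FM}, and is included to avoid quoting the polynomial theorem.

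Section 2 contains the polynomial example and a general lemma on linearizable actions. In Section 3, we recall the action on $M$ and check the relations of $S_3$. The main theorem is proved in Section 4. Section 5 deals with associative algebras.

\section{The Polynomial Action and Linearizable Actions}

Throughout, $K$ is a field containing a primitive cube root of unity $w$. The case treated in \cite{FM,NU} is $K=\mathbb{C}$, $w=e^{2\pi i/3}$. We use the presentation
\begin{equation}\label{f1}
S_3=\langle \sigma,\tau \mid \sigma^3=\tau^2=1,\ \tau\sigma=\sigma^2\tau\rangle .
\end{equation}

Let $R$ be the polynomial algebra, the free metabelian Lie algebra, or the free metabelian associative algebra over $K$ in the variables $a,b,x,y$. Let $R_k$ be the span of all monomials of degree at least $k$. An endomorphism of $R$ is written as the list of the images of $a,b,x,y$. In all three cases
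\[
\sigma=(wa,w^{-1}b,x,y).
\]
The automorphism $\tau$ will always have the form
\begin{equation}\label{f2}
\tau=(b,\ a,\ S_{11}x+S_{12}y,\ S_{21}x+S_{22}y),
\end{equation}
where the entries of the matrix $S=[S_{ij}]$ are polynomials in the operators of left multiplication by $a$ and $b$, unchanged by the substitution $a\mapsto wa$, $b\mapsto w^{-1}b$. Then $\tau\sigma$ and $\sigma^2\tau$ are both equal to $(wb,w^{-1}a,\tau(x),\tau(y))$. Let $*$ denote the interchange of $a$ and $b$. The map $\tau^2$ fixes $a,b$ and multiplies the column $(x,y)^T$ by $S^*S$. Thus the relations \eqref{f1} hold as soon as $S^*S=I$.

The action of \cite{FM} on $K[a,b,x,y]$ corresponds to the matrix
\[
N(a,b)=\begin{bmatrix} -b^3 & 1+ab+a^2b^2\\ 1-ab & a^3\end{bmatrix}.
\]
We need two identities, both obtained by multiplying out:
\begin{equation}\label{f3}
N(b,a)N(a,b)=I,
\end{equation}
\begin{equation}\label{f4}
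N(t,t)\begin{bmatrix}1+t+t^2\\ 1+t\end{bmatrix}
=\begin{bmatrix}1+t+t^2\\ 1+t\end{bmatrix}.
\end{equation}

An action on $R$ is {\em linearizable} if it is conjugate in $\mathrm{Aut}(R)$ to a linear action, that is, if some system of four free generators of $R$ spans an invariant subspace.

\begin{lm}\label{l1}
Let $S_3$ act on $R$ with $\sigma$ as above and $\tau\equiv(b,a,y,x) \pmod{R_2}$. Let $\pi:R\to Q$ be a surjective homomorphism of algebras such that $\pi\tau=\pi$. If the action is linearizable, then $Q$ is generated by two elements $\pi(u)$ and $\pi(f)$, where
\[
\sigma(u)=wu,\qquad \sigma(f)=f,\qquad f\equiv x \pmod{R_2}.
\]
\end{lm}
\Proof Let $W$ be an invariant subspace spanned by four generators of $R$. The action preserves constant terms, if there are any, so after subtracting them we may assume that $W\subseteq R_1$. Since $W$ generates $R$, it maps onto the four-dimensional space $R_1/R_2$. Hence $W\to R_1/R_2$ is an isomorphism of $S_3$-modules. Let $u,v,f,g\in W$ correspond to the classes of $a,b,x,y$. Then $\sigma(u)=wu$, $\sigma(f)=f$, $\tau(u)=v$, and $\tau(f)=g$. The last two equalities give $\pi(v)=\pi(u)$ and $\pi(g)=\pi(f)$. $\Box$

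\section{The Action on Metabelian Lie Algebras}

Let $M$ be the free algebra on $a,b,x,y$ in the variety of Lie algebras over $K$ defined by the identity $[[z_1,z_2],[z_3,z_4]]=0$. Put $A=\mathrm{ad}_a$ and $B=\mathrm{ad}_b$. Following \cite{NU}, define $\tau$ by \eqref{f2} with
\[
S=\begin{bmatrix} -B^3 & 1+BA+B^2A^2\\ 1-AB & A^3\end{bmatrix}.
\]
Clearly, $\tau\equiv(b,a,y,x)$ modulo $[M,M]$.

\begin{lm}[\cite{NU}]\label{l2}
The maps $\sigma$ and $\tau$ define an action of $S_3$ on $M$.
\end{lm}
\Proof The operator $AB-BA=\mathrm{ad}_{[a,b]}$ vanishes on $[M,M]$. Hence a nonempty product of the operators $A,B$ depends only on its rightmost factor and on the number of factors of each kind. The columns of $S^*S$ are
\[
\begin{bmatrix} A^3B^3+(1+AB+A^2B^2)(1-AB)\\ -(1-BA)B^3+B^3(1-AB)\end{bmatrix}
\]
and
\[
\begin{bmatrix} -A^3(1+BA+B^2A^2)+(1+AB+A^2B^2)A^3\\ (1-BA)(1+BA+B^2A^2)+B^3A^3\end{bmatrix}.
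\]
After expansion, every nonempty product in the first column ends in $B$, and every one in the second ends in $A$. We may therefore compute as if $A$ and $B$ commuted, and $S^*S=I$ by \eqref{f3}. $\Box$

\section{Non-linearizability for Metabelian Lie Algebras}

Let $L=Ke\oplus K[t]$ be the Lie algebra with the multiplication
\[
[e,p]=tp,\qquad [p,q]=0,\qquad p,q\in K[t].
\]
It is metabelian, it is generated by $e$ and $1$, and $[L,[L,L]]=t^2K[t]$.

\begin{theor}\label{t1}
The action of $S_3$ on $M$ given by $\sigma$ and $\tau$ is not conjugate to a linear action.
\end{theor}
\Proof Define a homomorphism $\pi:M\to L$ by
\[
\pi(a)=\pi(b)=e,\qquad \pi(x)=1+t+t^2,\qquad \pi(y)=1+t.
\]
It is surjective since $\pi(x-[a,y])=1$, and $\pi\tau=\pi$ by \eqref{f4}. Assume that the action is linearizable. Then $L$ is generated by $\pi(u)$ and $p=\pi(f)$, with $u$ and $f$ as in Lemma \ref{l1}.

The automorphism $\sigma$ preserves degrees, fixes $[a,b]$ and $[x,y]$, and multiplies each of $[a,x],[a,y],[b,x],[b,y]$ by $w^{\pm1}\neq 1$. Since $\sigma(f)=f$, we get
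\[
f\equiv x+\alpha[a,b]+\beta[x,y] \pmod{[M,[M,M]]},\qquad \alpha,\beta\in K.
\]
Both $[a,b]$ and $[x,y]$ lie in the kernel of $\pi$. Consequently,
\[
p\in 1+t+t^2K[t].
\]
Thus $pK[t]$ is an ideal of $L$ of codimension $1+\deg p\geq 2$. But the Lie algebra $L/pK[t]$ is generated by the image of $\pi(u)$ alone, so its dimension is at most $1$. This is a contradiction. $\Box$

\begin{rem}
The action remains non-linearizable after adjoining free generators $z_1,\ldots,z_k$ fixed by $S_3$, which gives examples in every rank $n\geq 4$. Indeed, replace $K[t]$ in $L$ by the free $K[t]$-module with basis $e_0,\ldots,e_k$, multiply the above values of $\pi(x),\pi(y)$ by $e_0$, and put $\pi(z_i)=e_i$. For a linearizable action, the proof of Lemma \ref{l1} gives generators $\pi(u),\pi(f),\pi(f_1),\ldots,\pi(f_k)$ of $L$, where $f$ and $f_i$ are $\sigma$-invariant with linear parts $x$ and $z_i$. Again $\pi$ kills all $\sigma$-invariants of degree $2$, so $\pi(f)\equiv(1+t)e_0$ and $\pi(f_i)\equiv e_i$ modulo $t^2$. The determinant of these $k+1$ vectors is $1+t$ modulo $t^2$, so they generate a proper submodule $P$. Then $L/P$ has one generator and dimension at least $2$, which is impossible.
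\end{rem}

\section{Non-linearizability for Metabelian Associative Algebras}

In this section $\mathrm{char}\,K\neq 2$. Let $MA$ be the free algebra on $a,b,x,y$ in the variety of associative algebras defined by the identity $[z_1,z_2][z_3,z_4]=0$. We take $MA$ to be unital. This covers the non-unital case as well, since a linearization survives the adjunction of a unit. The commutator ideal $J$ of $MA$ satisfies $J^2=0$, because $r[z_3,z_4]=[rz_3,z_4]-[r,z_4]z_3$.

Regard $N=N(a,b)$, with its entries written as in Section 2, as a matrix over $MA$. As in \cite{NU}, define $\tau$ by \eqref{f2} with
\[
S=N\left(I-\tfrac12E\right),\qquad E=N^*N-I.
\]
By \eqref{f3}, the entries of $E$ belong to $J$. In particular, $S\equiv N$ modulo $J$, and the linear part of $\tau$ is $(b,a,y,x)$.

\begin{lm}[\cite{NU}]\label{l3}
The maps $\sigma$ and $\tau$ define an action of $S_3$ on $MA$.
\end{lm}
\Proof The entries of $N$ and $N^*$, and hence those of $S$, are fixed by $\sigma$. Since $E^*N=NN^*N-N=NE$ and $E^2=0$, we have
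\[
S^*S=N^*N\left(I-\tfrac12E\right)^2=(I+E)(I-E)=I. \quad \Box
\]

\begin{theor}\label{t2}
The action of $S_3$ on $MA$ given by $\sigma$ and $\tau$ is not conjugate to a linear action.
\end{theor}
\Proof Define a homomorphism $\pi:MA\to K[t,z]$ by
\[
\pi(a)=\pi(b)=t,\qquad \pi(x)=(1+t+t^2)z,\qquad \pi(y)=(1+t)z.
\]
It is surjective since $\pi(x-ay)=z$. We have $\pi(J)=0$, so $\pi\tau=\pi$ by \eqref{f4}. Assume that the action is linearizable. Then $K[t,z]=K[U,F]$, where $U=\pi(u)$ and $F=\pi(f)$, with $u$ and $f$ as in Lemma \ref{l1}.

The elements $U,F$ are algebraically independent generators of $K[t,z]$, so $U$ is irreducible. Since $\sigma(u)=wu$, the element $u$ vanishes at $a=b=0$, so $t$ divides $U$. Hence $U$ is a scalar multiple of $t$, and $z=G(t,F)$ for some polynomial $G$. Differentiating with respect to $z$, we see that $\partial F/\partial z$ divides $1$ and is therefore a constant.

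On the other hand, the quadratic part of the $\sigma$-invariant element $f$ is a linear combination of $ab,ba,x^2,xy,yx,y^2$. The images of these words, and of all words of degree at least $3$, lie in the ideal $(t^2,z^2)$. Consequently,
\[
F\equiv\pi(x)\equiv z+tz \pmod{(t^2,z^2)},
\]
and $\partial F/\partial z$ contains the term $t$. This is a contradiction. $\Box$

The same proof applies with $K[a,b,x,y]$ in place of $MA$, and recovers the non-linearizability of the action on $\mathbb{C}^4$ from \cite{FM}.

\end{document}
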